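# A short proof of the Chernikov–Towsner theorem on higher-arity VC-dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chernikov and Towsner proved that an $n$-ary relation, or $[0,1]$-valued function, of bounded $\mathrm{VC}_k$-dimension is approximated by a bounded combination of its own fibers of arity at most $k$. We prove this theorem in full generality using only Fubini's theorem, Jensen's inequality and a greedy algorithm. For relations, the proof also shows that polynomially many fibers suffice, for all $k<n$.

## 1. The theorem

Fix $1\le k<n$ and let $V=V_1\times\dots\times V_n$. We regard the sets $V_i$ as disjoint and call their elements *vertices*.

**Measures.** The reader may take the $V_i$ finite and $\mu$ a product of probability measures. The proof is the same in the setting of [CT], that of a *graded probability space*. There, every product $V_1^{b_1}\times\dots\times V_n^{b_n}$ carries a $\sigma$-algebra and a probability measure, always written $\mu$, subject to three axioms:

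- Permuting coordinates from the same $V_i$ preserves measurability and measure.
- Cartesian products of measurable sets are measurable.
- Fubini's theorem holds: every section of a measurable set is measurable, and the measure of the section is a measurable function whose integral is the measure of the set.

These axioms make all the sets used below measurable.

**Fibers.** A *substitution* is a map $\pi:V\to V$ that replaces the coordinates in some $J\subseteq[n]$ by fixed vertices, its *parameters*, and leaves the other, *free*, coordinates unchanged. For $f:V\to[0,1]$, we call $f\circ\pi$ a *fiber* of $f$ of *arity* $n-|J|$. Thus fibers are functions on $V$, and a fiber of a fiber is a fiber. The fibers of a set $H\subseteq V$ are the sets $\pi^{-1}H$.

**Dimension.** Read a fiber $g$ of arity $k+1$ as a function of its free coordinates, in increasing order. For $r<s$, it *$(r,s)$-shatters* a box $A=A_1\times\dots\times A_k$ if for every $S\subseteq A$ there is a vertex $v$ such that
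$$g(a,v)\le r\quad(a\in S),\qquad g(a,v)\ge s\quad(a\in A\setminus S).$$
Let $\bar d=(d_{r,s})_{0\le r<s\le1}$ be a family of positive integers. We write $\mathrm{VC}_k(f)\le\bar d$ if, for all $r<s$, no fiber of arity $k+1$ $(r,s)$-shatters a box whose sides all have size $d_{r,s}$. For a set $H$, the inequality $\mathrm{VC}_k(H)<d$ means that this holds for $1_H$ with all $d_{r,s}=d$.

**The approximating sets.** Let $Q_h=2^{-h}\mathbb Z\cap[0,1]$. For a finite set $W$ of vertices, let $\mathcal A_h(W)$ be the finite Boolean algebra of subsets of $V$ generated by the sets $\{g<t\}$, where $t\in Q_h$ and $g$ is a fiber of $f$ of arity at most $k$ with parameters in $W$. There are at most $(|W|+1)^n$ such fibers. The algebra increases with $W$ and $h$.

**Theorem A (Chernikov–Towsner).** *For all $k<n$, $\bar d$ and $0<\varepsilon<1$ there are $N$ and $h$ with the following property. On any graded probability space, let $f:V\to[0,1]$ be measurable with $\mathrm{VC}_k(f)\le\bar d$. Then there are a set $W$ of at most $N$ vertices and an $\mathcal A_h(W)$-measurable function $F:V\to Q_h$ such that $\|f-F\|_{L^2}<\varepsilon$.*

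This is the strongest form of the main theorem of [CT], namely Corollary 6.9, which contains Theorem 6.6 of that paper. To recover its wording, group the generators of $\mathcal A_h(W)$ by their set $I$ of free coordinates. Each atom is then a *cylinder intersection*
$$C=\{x: x_I\in C_I\text{ for all }I\subseteq[n]\text{ with }|I|\le k\},$$
where $C_I$ is a Boolean combination of boundedly many level sets, at thresholds in $Q_h$, of fibers with free coordinates $I$. Hence
$$F(x)=\sum_{C}\gamma_C\prod_{|I|\le k}1_{C_I}(x_I),\qquad \gamma_C\in Q_h,$$
with at most $2^{(2^h+1)(N+1)^n}$ terms.

For relations we obtain an explicit bound.

**Theorem B.** *Let $H\subseteq V$ be measurable with $\mathrm{VC}_k(H)<d$, and put $M=d^k2^{d^k}$. For every $0<\varepsilon<1$ there is a Boolean combination $G$ of*
$$O_{k,n,d}\big(\varepsilon^{-2n(2M)^{n-k}}\big)$$
*fibers of $H$, each of arity at most $k$, such that $\mu(H\triangle G)<\varepsilon$. In particular, $G$ is a union of at most $2^{\mathrm{poly}(1/\varepsilon)}$ cylinder intersections.*

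With an unspecified bound, this is [CT, Corollary 6.10]. Taking the $V_i$ to be copies of the vertex set of an $n$-uniform hypergraph, with uniform measure, gives [CT, Theorem 1.1].

## 2. Previous proofs and what is new

To my knowledge, the only previous proof of the full theorem is the original one [CT]; see [CT2, To] for recent accounts. It first proves a higher-arity packing lemma, using ultraproducts, indiscernible sequences and a de Finetti-type theorem. It then uses Gowers norms to choose the approximations measurably, and closure properties of $\mathrm{VC}_k$-dimension to induct on the arity. A further ultraproduct makes the result uniform. It gives no explicit bound.

Finitary proofs are known for relations in special cases.

- **$k=1$, $n=2$.** This is due to Alon, Fischer and Newman [AFN] and to Lovász and Szegedy [LS].
- **$k=1$, any $n$.** Gishboliner, Shapira and Wigderson [GSW1] gave a short proof with a single-exponential bound on the number of parts. It takes the case $n=2$ as an input.
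- **$k=2$, $n=3$.** Terry and Wolf [TW] and Terry [T1] use the hypergraph regularity lemma. Gishboliner, Shapira and Wigderson [GSW2] develop a hypergraph cylinder regularity lemma and obtain a double-tower bound. These papers also make the partition of pairs quasirandom, which is not part of the theorem considered here.

The proof below handles all $k<n$, real values and graded probability spaces in one induction. It uses no packing lemma, Sauer–Shelah lemma, regularity lemma, Ramsey theorem or compactness argument. The polynomial bound in Theorem B appears to be new for $k\ge2$. We neither use nor reprove the other results of [CT], such as the packing lemma and the converse theorem.

**The idea.** Consider a relation $H$ with $n=k+1$. Bounded dimension means that some $0/1$ pattern on a fixed grid never occurs in $H$. Let $U$ be the part of $V$ not yet dealt with. If $U$ is not small, a random grid lies entirely in $U$ with probability bounded below.

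Compare the cells of this grid with the pattern one at a time. Since the pattern never occurs, there is a cell at which the comparison, having succeeded so far, nearly always fails. Fix all vertices outside that cell. Each condition on another cell now involves at most $k$ variables. These conditions cut out a sizeable piece of $U$ on which $H$ is nearly constant. Remove this piece and repeat.

Finding one nearly homogeneous piece from a failed embedding goes back to Erdős and Hajnal [EH]; Conlon, Fox and Sudakov [CFS] have a version for triple systems. Lemma 1 is the standard convexity argument behind Erdős's box theorem [E]. Greedy removal of pieces is familiar from decision lists [R], and [CT] also inducts on arity through fibers. The point here is to attempt the embedding *inside the uncovered set* $U$. This introduces fibers of $U$, which are harmless by (1) below.

## 3. The proof

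We use two elementary facts. The first is that
$$U\in\mathcal A_h(W)\ \Longrightarrow\ \pi^{-1}U\in\mathcal A_h(W)\quad\text{for every substitution $\pi$ with parameters in }W.\tag{1}$$
Indeed, $\pi^{-1}$ commutes with Boolean operations and takes the generator $\{g<t\}$ to the generator $\{g\circ\pi<t\}$.

For the second, call a point of $V$ a *transversal* of $\omega\in V_1^{b_1}\times\dots\times V_n^{b_n}$ if it is obtained by selecting one entry from each of the $n$ blocks of $\omega$.

**Lemma 1.** *Let $U\subseteq V$ be measurable and let $b_1,\dots,b_n$ be positive integers. The set of $\omega\in V_1^{b_1}\times\dots\times V_n^{b_n}$ all of whose transversals lie in $U$ has measure at least $\mu(U)^{b_1\cdots b_n}$.*

*Proof.* Let $U_m$ be the corresponding set for block sizes $(b_1,\dots,b_m,1,\dots,1)$, so that $U_0=U$. When all blocks except the $m$th are fixed, the section of $U_m$ is the $b_m$th Cartesian power of the section of $U_{m-1}$. Fubini and Jensen give $\mu(U_m)\ge\mu(U_{m-1})^{b_m}$. ∎

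Both theorems follow from the next statement, in which $f$ is any measurable function with $\mathrm{VC}_k(f)\le\bar d$.

**Proposition 2.** *Let $k\le\ell\le n$, $0\le r<s\le1$ and $0<\varepsilon<1$. There are $N$ and $h$, depending only on $k,n,\bar d,\ell,r,s,\varepsilon$, with the following property. For every fiber $g$ of $f$ of arity at most $\ell$, there are $W$ with $|W|\le N$ and $D\in\mathcal A_h(W)$ such that*
$$\{g\le r\}\subseteq D\subseteq\{g<s\}$$
*outside a set of measure at most $\varepsilon$.*

*Proof.* We induct on $\ell$. If $\ell=k$, choose $h$ so that some $t\in Q_h$ lies in $(r,s)$. Take $D=\{g<t\}$, let $W$ be the set of parameters of $g$, and put $N=n$.

Now let $\ell>k$. By induction we may assume that $g$ has arity exactly $\ell$. To ease notation, suppose that its first $k+1$ free coordinates are $1,\dots,k+1$.

**Step 1: the forbidden pattern.** Let $r'<s'$ trisect $[r,s]$, and put
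$$d=d_{r',s'},\qquad M=d^k2^{d^k},\qquad \eta=\varepsilon/2,\qquad \delta=\eta^{2M}/6.$$
A *grid* is a point of
$$\Omega=V_1^d\times\dots\times V_k^d\times V_{k+1}^{2^{d^k}}\times V_{k+2}\times\dots\times V_n.$$
Write its entries as $u_{m,1},\dots,u_{m,d}\in V_m$ for $m\le k$, then $v_S\in V_{k+1}$ for $S\subseteq[d]^k$, and finally $y\in V_{k+2}\times\dots\times V_n$. Its $M$ transversals, which we call *cells*, are
$$(u_a,v_S,y),\qquad\text{where } u_a=(u_{1,a_1},\dots,u_{k,a_k}),\quad a\in[d]^k,\quad S\subseteq[d]^k.$$
Call a cell *low* if $a\in S$ and *high* otherwise. Then
$$\text{no grid has $g\le r'$ on all low cells and $g\ge s'$ on all high cells.}\tag{2}$$
In such a grid the points $u_a$ would be distinct, since $v_{\{a\}}$ distinguishes $u_a$ from the others. They would therefore form a box with sides of size $d$ that is $(r',s')$-shattered by the fiber $g(\cdot,y)$, contrary to the choice of $d$.

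List the cells in any fixed order as $X_1,\dots,X_M:\Omega\to V$. Take equally spaced thresholds
$$r=r_0<r_1<\dots<r_M=r',\qquad s=s_0>s_1>\dots>s_M=s',$$
and define
$$T_{i,j}=\begin{cases}\{g\le r_j\}&\text{if $X_i$ is low,}\\ \{g\ge s_j\}&\text{if $X_i$ is high.}\end{cases}$$
These sets increase with $j$. For a $\{0,1\}$-valued $g$ they do not depend on $j$.

Let $N'$ and $h$ be large enough for the proposition to hold at arity $\ell-1$, with error $\delta/M$, for each of the $2M$ pairs $(r_{j-1},r_j)$ and $(s_j,s_{j-1})$.

**Step 2: finding one piece.**

**Claim.** *Let $U\in\mathcal A_h(W)$ with $\mu(U)\ge\eta$. After adding at most $M(n+N')$ vertices to $W$, there is a set $P\in\mathcal A_h(W)$ with $P\subseteq U$ and $\mu(P)\ge\delta$, such that one of the sets $\{g\le r\}$ and $\{g\ge s\}$ occupies at most an $\eta$-fraction of $P$.*

For $0\le j\le M$, let $E_j\subseteq\Omega$ be the event
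$$X_i\in U\ \text{ for all } i\le M,\qquad\text{and}\qquad X_i\in T_{i,j}\ \text{ for all } i\le j.$$
Lemma 1 gives $\mu(E_0)\ge\eta^M$, and (2) gives $E_M=\varnothing$. By telescoping,
$$\sum_{j=1}^M\eta^{M-j}\big(\eta\,\mu(E_{j-1})-\mu(E_j)\big)=\eta^M\mu(E_0)\ge6\delta.$$
The weights $\eta^{M-j}$ sum to at most $2$, so some $j$ satisfies
$$\eta\,\mu(E_{j-1})-\mu(E_j)\ge3\delta.$$
By Fubini, we can fix all entries of the grid except the $n$ entries of $X_j$ so that the resulting sections $A,B\subseteq V$ of $E_{j-1},E_j$ satisfy
$$\eta\,\mu(A)-\mu(B)\ge3\delta.\tag{3}$$

Write $x=X_j$. Each cell now has the form $X_i=\pi_i(x)$ for a substitution $\pi_i$, and $\pi_j$ is the identity. Setting $U^*=\bigcap_{i\le M}\pi_i^{-1}U\subseteq U$, we have
$$A=U^*\cap\bigcap_{i<j}\pi_i^{-1}T_{i,j-1},\qquad B=T_{j,j}\cap U^*\cap\bigcap_{i<j}\pi_i^{-1}T_{i,j}.$$

For $i\ne j$, the substitution $\pi_i$ replaces at least one of the coordinates $1,\dots,k+1$ by a parameter. So $g\circ\pi_i$ is a fiber of arity at most $\ell-1$. For each $i<j$, the induction hypothesis gives $W_i$ with $|W_i|\le N'$ and $D_i\in\mathcal A_h(W_i)$ such that
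$$\pi_i^{-1}T_{i,j-1}\subseteq D_i\subseteq\pi_i^{-1}T_{i,j}$$
outside a set of measure at most $\delta/M$. For a low cell, apply it with the pair $(r_{j-1},r_j)$. For a high cell, apply it with $(s_j,s_{j-1})$ and take the complement.

Add to $W$ the sets $W_i$ and the parameters of all the $\pi_i$. This adds at most $M(n+N')$ vertices. By (1), the set
$$P=U^*\cap\bigcap_{i<j}D_i$$
now lies in $\mathcal A_h(W)$. Outside a set of measure at most $\delta$, we have $A\subseteq P$ and $P\cap T_{j,0}\subseteq B$. Hence (3) gives
$$\eta\,\mu(P)-\mu(P\cap T_{j,0})\ \ge\ \eta\big(\mu(A)-\delta\big)-\big(\mu(B)+\delta\big)\ \ge\ \delta.$$
Thus $\mu(P)\ge\delta$ and $\mu(P\cap T_{j,0})\le\eta\,\mu(P)$. Since $T_{j,0}$ is $\{g\le r\}$ or $\{g\ge s\}$, the Claim follows.

**Step 3: removing pieces.** Start with $U=V$ and $W=\varnothing$. While $\mu(U)\ge\eta$, apply the Claim and replace $U$ by $U\setminus P$, which lies in the enlarged algebra $\mathcal A_h(W)$. The pieces are disjoint and each has measure at least $\delta$. So the process stops after at most $1/\delta$ steps, with
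$$|W|\le N:=\big\lceil M(n+N')/\delta\big\rceil.\tag{4}$$

Let $D\in\mathcal A_h(W)$ be the union of the pieces in which $\{g\ge s\}$ occupies at most an $\eta$-fraction. In every other piece, $\{g\le r\}$ occupies at most an $\eta$-fraction. The exceptional set
$$\big(D\cap\{g\ge s\}\big)\cup\big(\{g\le r\}\setminus D\big)$$
therefore occupies at most an $\eta$-fraction of each piece. The uncovered remainder has measure less than $\eta$. So the exceptional set has measure at most $2\eta=\varepsilon$. ∎

**Proof of Theorem A.** Let $q\ge2/\varepsilon$ be a power of $2$. For $t=1,\dots,q$, apply Proposition 2 to $g=f$, with $(r,s)=((t-1)/q,\,t/q)$ and error $q^{-3}$, to obtain a set $D_t$. Let $W$ be the union of the $q$ parameter sets. Take $h$ large enough for all $q$ applications, and with $2^h\ge q$. Define
$$F(x)=\frac1q\,\big|\{t: x\notin D_t\}\big|.$$
Outside a set of measure at most $q^{-2}$, we have for every $t$
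$$f(x)\ge t/q\ \Longrightarrow\ x\notin D_t\ \Longrightarrow\ f(x)>(t-1)/q.$$
At such points $\lfloor qf\rfloor\le qF\le\lceil qf\rceil$, so $|f-F|\le1/q$. Therefore $\|f-F\|_{L^2}^2\le2q^{-2}<\varepsilon^2$. ∎

**Proof of Theorem B.** Apply Proposition 2 to $g=f=1_H$, with $(r,s)=(0,1)$ and error $\varepsilon/2$, and put $G=V\setminus D$. Then $\mu(H\triangle G)<\varepsilon$. Whatever $h$ is, each generator of $\mathcal A_h(W)$ is empty or is the complement of a fiber of $H$. So $G$ is a Boolean combination of at most $(|W|+1)^n$ fibers of arity at most $k$.

It remains to bound $|W|$. Here $d$ and $M$ are the same throughout the induction, so the bound $N=N_\ell(\varepsilon)$ does not depend on $r$ and $s$. By (4),
$$N_k(\varepsilon)=n,\qquad N_\ell(\varepsilon)=\Big\lceil\frac M\delta\Big(n+N_{\ell-1}\big(\delta/M\big)\Big)\Big\rceil,\qquad\delta=\frac{(\varepsilon/2)^{2M}}6.$$
Hence $N_\ell(\varepsilon)=O_{k,n,d}(\varepsilon^{-e_\ell})$, where $e_k=0$ and $e_\ell=2M(1+e_{\ell-1})$. Finally,
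$$e_n=\sum_{i=1}^{n-k}(2M)^i\le2(2M)^{n-k},$$
which gives the stated bound. ∎

## 4. Homogeneous partitions and sharpness

Apply Theorem B with error $\varepsilon^2$, and suppose that $G$ uses $m$ fibers. For each $I$ with $|I|=k$, the fibers whose free coordinates lie in $I$ partition $\prod_{i\in I}V_i$ into at most $2^m$ parts. The indicator of $G$ is constant on every cylinder intersection $C$ formed from these parts.

If the density of $H$ in $C$ lies in $(\varepsilon,1-\varepsilon)$, then $C$ contributes at least $\varepsilon\mu(C)$ to $\mu(H\triangle G)$. Such sets $C$ therefore have total measure at most $\varepsilon$. Thus, for all $k<n$, we obtain $\varepsilon$-homogeneous partitions of the $k$-tuples into $2^{\mathrm{poly}(1/\varepsilon)}$ parts.

For $k=1$ this recovers the single-exponential bound of [GSW1]. Terry [T2, Theorem 6.8] constructed $3$-uniform hypergraphs of bounded $\mathrm{VC}_1$-dimension whose $\varepsilon$-homogeneous vertex partitions need $2^{(1/\varepsilon)^{\Omega(1)}}$ parts. So the polynomial number of fibers in Theorem B cannot in general be reduced to $\varepsilon^{-o(1)}$. We have not tried to optimize the exponent.
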